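\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\title{Multiplication tables for algebras split by\\ a quartic \'etale algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Tignol's exact sequence for the $2$-torsion of
the relative Brauer group of a quartic \'etale algebra over an arbitrary field.
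It consists in finding a basis with a very simple multiplication table, and it
uses neither character modules, nor tori, nor cohomology sequences. The same
construction gives the associated norm identities and Albert forms.
\end{abstract}

An \'etale algebra $L$ of dimension $4$ over a field $k$ has four geometric
points. Their six pairs define an \'etale algebra $S$, and their three partitions
into two pairs define a cubic subalgebra $C\subset S$; see \cite{KT}. The
quadratic extension $S/C$ is the \emph{resolvent extension} of $L$.
Tignol \cite[Th.~3.3]{T} constructed an exact sequence
\[
1\to k^\times\to L^\times\times k^\times\to S^\times\to
C^\times/k^\times\to{}_2\Br(L/k)\to0
\]
compatible with the classical sequence of the quadratic extension $S/C$. In
particular, the Brauer classes killed by $2$ and split by $L$ are the
corestrictions of the quaternion algebras $(S/C,x)$ with $x\in C^\times$. For
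biquadratic $L$ this description goes back at least to \cite[Prop.~5.2]{LLT}.
The proof in \cite{T}, the only one we know of in general, first establishes exact
sequences of Galois lattices. It then converts them into sequences of tori, computes
the cohomology of two auxiliary tori, and splices the resulting diagrams.
\medbreak

Our aim is to replace all these steps by a computation with $4\times4$ matrices.
Over a separable closure, a central simple algebra $A$ of degree $4$ containing $L$
becomes a matrix algebra with diagonal $L$. We look for multiples $v_{ij}$ of the
off-diagonal matrix units that are permuted by the Galois group and satisfy
\[
v_{ij}v_{jp}=x_{ip}v_{ip},
\]
where the $x_{ip}$ are the conjugates of some $x\in C^\times$. Such elements
determine $A$, and they can be read off from the definition of
$\cor_{C/k}(S/C,x)$. The main point, Proposition~\ref{prop:exist}, is that they
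exist whenever $2[A]=0$: one brackets a product of five matrices in two ways.
Tignol's theorem follows (Theorem~\ref{thm:main}), with a formula for a preimage
$x$ of $[A]$. We then deduce the norm identities of \cite[Prop.~3.1]{T} in
Corollary~\ref{cor:norms}, and the description of Albert forms of
\cite[Th.~4.1]{T} in Theorem~\ref{thm:Albert}.

Describing an algebra by rescaled matrix units is Brauer's method of factor sets
\cite{Br}, \cite[Ch.~2]{J}, and Rowen \cite{Ro} has normalized such factor sets in
odd degree. The use of an involution fixing a maximal commutative subalgebra goes
back to Albert; see \cite{Be} and \cite[\S4]{BoI}. The idempotents in
Proposition~\ref{prop:cor} correspond to the construction by which Knus and Tignol
\cite{KT} recover $L$ from $S/C$. What we need of these ideas is proved below.

The field $k$ is arbitrary throughout, of any characteristic, and $L$ need not be
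a field.

\section{Coordinates}

Let $k_s$ be a separable closure of $k$, let $\Gamma=\Gal(k_s/k)$, and write
$V_s=V\otimes_kk_s$ for a $k$-vector space $V$. A family $(a_t)$ indexed by a
finite $\Gamma$-set is \emph{equivariant} if $g(a_t)=a_{gt}$ for all $g\in\Gamma$.

Let $X$ be the $\Gamma$-set of $k$-algebra homomorphisms $L\to k_s$.
\emph{The letters $i,j,p,q$ always denote distinct elements of $X$}, whereas
$\alpha,\beta$ denote arbitrary ones. The elements of $L$ are the equivariant
families $(u_i)$ in $k_s$. Those of $S$ are the equivariant families $(y_{ij})$ with
$y_{ij}=y_{ji}$, and $C$ is the subalgebra fixed by the automorphism $\gamma$ given
by $\gamma(y)_{ij}=y_{pq}$. An element of one of these algebras lies in $k$ if and
only if its coordinates are all equal. We have $N_{S/C}(y)_{ij}=y_{ij}y_{pq}$, and
we define $\sigma\colon L^\times\to S^\times$ and $\tau\colon S^\times\to L^\times$
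(the maps $\sigma^*$, $\tau^*$ of \cite{T}) by
\[
\sigma(u)_{ij}=u_iu_j,\qquad \tau(y)_i=y_{ij}y_{ip}y_{iq}.
\]
We write $N(S/C)$ for $N_{S/C}(S^\times)$, and similarly for other norm groups.

\begin{lemma}\label{lem:lines}
\textup{(a)} Every equivariant family of lines $D_t\subset V_s$ has an equivariant
family of generators.

\textup{(b)} Every equivariant $X\times X$ matrix of rank one with entries in
$k_s^\times$ has the form $(u_\alpha u'_\beta)$ with $u,u'\in L^\times$.
\end{lemma}

\begin{proof}
(a) Take one $t$ in each orbit, with stabilizer $\Gal(k_s/K)$. By Galois descent of
subspaces, $D_t$ is spanned by a vector of $V\otimes_kK$. Transport this vector by
$\Gamma$.

(b) The columns span a $\Gamma$-stable line in $k_s^X=L_s$. By (a) it has a
generator $u\in L$. Define $u'_\beta$ so that column $\beta$ is $u'_\beta u$.
\end{proof}

\begin{prop}\label{prop:rank}
If $y\in S^\times$ and $N_{S/C}(y)\in k^\times$, then $y=\lambda\sigma(u)$ for some
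$u\in L^\times$ and $\lambda\in k^\times$.
\end{prop}

\begin{proof}
Complete $y$ to an equivariant symmetric matrix by setting
\[
y_{ii}=\tau(y)_i/N_{S/C}(y)=y_{ij}y_{ip}/y_{jp}.
\]
Then $y_{ii}y_{jp}=y_{ij}y_{ip}$ and $y_{ii}y_{jj}=y_{ij}^2$, so this matrix has rank
one. Write it as $(u_\alpha u'_\beta)$. By symmetry all coordinates of
$\lambda=u'/u$ are equal.
\end{proof}

A different rank-one argument is used for biquadratic extensions in
\cite[\S4]{DMSS}.

\section{Frames}

Let $A$ be a central simple $k$-algebra of degree $4$ containing $L$, and let
$(e_i)$ be the primitive idempotents of $L_s$. They have rank one in
$A_s\simeq M_4(k_s)$, so the spaces $A_{ij}=e_iA_se_j$ form an equivariant family of
lines. For $x\in C^\times$, an \emph{$x$-frame} of $A$ is an equivariant family of
nonzero elements $v_{ij}\in A_{ij}$ such that
\begin{equation}\label{eq:frame}
v_{ij}v_{jp}=x_{ip}v_{ip}.
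\end{equation}

\begin{lemma}\label{lem:unique}
Two algebras with an $x$-frame are isomorphic.
\end{lemma}

\begin{proof}
The $e_i$ and $v_{ij}$ form a basis of $A_s$ on which the action of $\Gamma$ is
prescribed. So are all products except $v_{ij}v_{ji}\in k_se_i$. But
\eqref{eq:frame} gives $v_{ij}v_{ji}v_{ip}=x_{jp}x_{ip}v_{ip}$, whence
$v_{ij}v_{ji}=x_{jp}x_{ip}e_i$.
\end{proof}

\begin{prop}\label{prop:exist}
If $2[A]=0$ in $\Br(k)$, then $A$ has an $x$-frame for some $x\in C^\times$.
\end{prop}

\begin{proof}
Since $A\simeq A^{\mathrm{op}}$, there is a $k$-linear anti-automorphism $\rho_0$ of
$A$. The sum of equivariant generators of the lines $\rho_0(e_i)A_se_i$ is a unit
$a\in A$ with $ae_i=\rho_0(e_i)a$. Hence $\rho=a^{-1}\rho_0(\,\cdot\,)a$ fixes each
$e_i$ and exchanges $A_{ij}$ with $A_{ji}$. For $w\in A_{ij}$ it fixes
$w\rho(w)\in k_se_i$, which forces $\rho^2(w)=w$. The $\rho$-fixed elements of
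$A_{ij}\oplus A_{ji}$ thus form a line. Lemma~\ref{lem:lines}(a), applied to these
six lines, gives an equivariant family of nonzero $w_{ij}\in A_{ij}$ with
$\rho(w_{ij})=w_{ji}$.

The product of the $w$'s along a closed path in $X$ starting at $i$ is a scalar
multiple of $e_i$. The scalar does not depend on the starting point, because it is
the trace of the product. It does not depend on the direction either, as one sees by
applying $\rho$. Let $d_j$ be the scalar of the triangle that omits $j$, and $x_{ip}$
the scalar of the quadrilateral with diagonals $ip$ and $jq$. These families are
equivariant, so $d\in L^\times$ and $x\in C^\times$. Now
\[
x_{ip}\,w_{ip}=(w_{ij}w_{jp}w_{pq}w_{qi})\,w_{ip}
=w_{ij}w_{jp}\,(w_{pq}w_{qi}w_{ip})=d_j\,w_{ij}w_{jp}.
\]
Therefore $v_{ij}=d_iw_{ij}$ satisfies \eqref{eq:frame}.
\end{proof}

\begin{prop}\label{prop:split}
Suppose $A$ is split. Then $A$ has a $\lambda$-frame for every $\lambda\in k^\times$.
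If it has an $x$-frame, then $x\in k^\times\cdot N(S/C)$.
\end{prop}

\begin{proof}
Write $A=\End(V)$. Equivariant generators of the lines $e_iV_s$ give equivariant
matrix units $E_{ij}$, and $(\lambda E_{ij})$ is a $\lambda$-frame.

Let $(m_{ij}E_{ij})$ be an $x$-frame, so that $m_{ij}m_{jp}=x_{ip}m_{ip}$. Put
$h_{ij}=m_{ij}/m_{ji}$ and $h_{ii}=1$. Since $x_{ip}=x_{pi}$ we have
$h_{ij}h_{jp}=h_{ip}$, and also $h_{ij}h_{ji}=1$. Thus $h$ has rank one, and
Lemma~\ref{lem:lines}(b) gives $h_{ij}=u_i/u_j$ with $u\in L^\times$. The family
$y_{ij}=m_{ij}u_j$ is then symmetric, so $y\in S^\times$, and
$y_{ij}y_{jp}=u_jx_{ip}y_{ip}$. Multiplying by $y_{jq}/u_j$, we obtain
\[
\tau(y)_j/u_j=\bigl(x\,N_{S/C}(y)\bigr)_{jq}.
\]
Fix $j$ and let $q$ vary: the three coordinates of $x\,N_{S/C}(y)$ are equal.
\end{proof}

For $x\in C^\times$, let $(S/C,x)$ be the quaternion $C$-algebra $Q=S\oplus Sz$ with
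$z^2=x$ and $zy=\gamma(y)z$. The algebra $Q_s$ is a product of three copies of
$M_2(k_s)$, one for each partition $\{ij,pq\}$. The group $\Gamma$ permutes them
semilinearly, hence acts on their tensor product over $k_s$. The fixed algebra
$B$ is the \emph{corestriction} $\cor_{C/k}Q$; it is central simple of degree $8$.
This classical construction induces the usual homomorphism
$\cor_{C/k}\colon\Br(C)\to\Br(k)$; see \cite{Ri} and \cite[\S8]{D}.

\begin{prop}\label{prop:cor}
The algebra $B=\cor_{C/k}(S/C,x)$ is Brauer equivalent to an algebra with an
$x$-frame.
\end{prop}

\begin{proof}
The tensor factor of $B_s$ indexed by $\{ij,pq\}$ contains the primitive idempotents
$\varepsilon_{ij},\varepsilon_{pq}$ of $S_s$ and the component $z_{ij}=z_{pq}$ of $z$.
These families are equivariant. We have $z_{ij}^2=x_{ij}$, conjugation by $z_{ij}$
exchanges $\varepsilon_{ij}$ and $\varepsilon_{pq}$, and different factors commute.
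Choosing one idempotent in each factor gives eight orthogonal idempotents of rank one,
\begin{equation}\label{eq:ef}
e_i=\varepsilon_{ij}\varepsilon_{ip}\varepsilon_{iq},\quad
f_i=\varepsilon_{pq}\varepsilon_{jq}\varepsilon_{jp},
\qquad\text{with}\quad e_iz_{ij}=z_{ij}f_j,\quad f_iz_{ij}=z_{ij}e_j.
\end{equation}
The sum $e=\sum e_i$ is fixed by $\Gamma$. The algebra $eBe$ has degree $4$, is Brauer
equivalent to $B$, and contains $L$ through $u\mapsto\sum u_ie_i$. The elements
$v_{ij}=e_iz_{ip}z_{iq}=z_{ip}z_{iq}e_j$ form an $x$-frame, since $z_{jq}=z_{ip}$ gives
\[
v_{ij}v_{jp}=e_i\,z_{ip}z_{iq}\,z_{ji}z_{jq}=x_{ip}\,e_iz_{ij}z_{iq}=x_{ip}v_{ip}.
\qedhere
\]
\end{proof}

\section{The exact sequence and the norm groups}

We write $\Br(L/k)$ for the kernel of $\Br(k)\to\Br(L)$, and ${}_2\Br(L/k)$ for its
$2$-torsion. We use two textbook facts \cite[\S\S9--10]{D}.
\begin{enumerate}
\item[(i)] A class lies in $\Br(L/k)$ if and only if it is represented by an algebra
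of degree $4$ containing $L$. (One passes from fields to products of fields by taking
block diagonal matrices, and back by taking the corners cut out by the primitive
idempotents of $L$.)
\item[(ii)] For any quadratic \'etale extension $S/C$ of \'etale algebras, the upper
row of the diagram below is exact. (On each factor of $C$, this is Hilbert's
Theorem~90 together with the description of the relative Brauer group of a quadratic
extension.)
\end{enumerate}

\begin{thm}[{Tignol \cite[Th.~3.3]{T}}]\label{thm:main}
For every quartic \'etale $k$-algebra $L$ with resolvent extension $S/C$, the diagram
\[
\xymatrix@C=8mm{
1\ar[r]&C^\times\ar[r]\ar[d]_{N_{C/k}}&
S^\times\ar[r]^{1-\gamma}\ar[d]^{(\tau,\,1/N_{S/k})}&
S^\times\ar[r]^{N_{S/C}}\ar@{=}[d]&C^\times\ar[r]^-{\delta}\ar[d]&
\Br(S/C)\ar[r]\ar[d]^{\cor_{C/k}}&0\\
1\ar[r]&k^\times\ar[r]^-{\iota}&L^\times\times k^\times\ar[r]^-{\pi}&
S^\times\ar[r]^-{N_{S/C}}&C^\times/k^\times\ar[r]^-{\overline\delta}&
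{}_2\Br(L/k)\ar[r]&0}
\]
commutes and has exact rows. Here $(1-\gamma)(y)=y/\gamma(y)$ and
\[
\iota(\mu)=(\mu,\mu^{-2}),\quad \pi(u,\lambda)=\lambda\sigma(u),\quad
\delta(x)=(S/C,x),\quad\overline\delta(xk^\times)=\cor_{C/k}(S/C,x).
\]
\end{thm}

\begin{proof}
The homomorphism $x\mapsto\cor_{C/k}(S/C,x)$ kills $N(S/C)\supset C^{\times2}$. By
Proposition~\ref{prop:cor} and Lemma~\ref{lem:unique}, it sends $x$ to the class of the
unique algebra with an $x$-frame. Its image is therefore ${}_2\Br(L/k)$, by (i) and
Proposition~\ref{prop:exist}. Its kernel is $k^\times\cdot N(S/C)$, by
Proposition~\ref{prop:split}. So $\overline\delta$ is well defined, and the lower row
is exact at its last two groups.

Exactness at $S^\times$ follows from Proposition~\ref{prop:rank} and the identity
\begin{equation}\label{eq:norm}
N_{S/C}(\lambda\sigma(u))=\lambda^2N_{L/k}(u).
\end{equation}
The equations $\lambda u_iu_j=1$ hold if and only if all $u_i$ are equal and
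$\lambda=u^{-2}$, so $\ker\pi$ is the image of the injective map $\iota$.

The first square commutes because $\tau(x)=N_{C/k}(x)$ and $N_{S/k}(x)=N_{C/k}(x)^2$
for $x\in C^\times$. The second commutes because
$\tau(y)_i\tau(y)_j=N_{S/k}(y)\,y_{ij}/y_{pq}$, and the other two by definition.
\end{proof}

\begin{corol}[{\cite[Prop.~3.1]{T}}]\label{cor:norms}
We have
\[
k^\times\cap N(S/C)=k^{\times2}\cdot N(L/k),\qquad
\{t\in k^\times\mid t^2\in N(L/k)\}=k^{\times2}\cdot N(S/k).
\]
\end{corol}

\begin{proof}
The first equality follows from Proposition~\ref{prop:rank} and \eqref{eq:norm}.
If $t^2=N_{L/k}(u)$, then $\pi(u,t^{-1})$ has norm $1$ in $C$. It is thus equal to
$y/\gamma(y)=\pi(\tau(y),N_{S/k}(y)^{-1})$ for some $y\in S^\times$, and the description
of $\ker\pi$ gives $t\in k^{\times2}N_{S/k}(y)$. Conversely,
$(\mu^2N_{S/k}(y))^2=N_{L/k}(\mu\tau(y))$.
\end{proof}

\begin{rem}
The matrix of Proposition~\ref{prop:rank} also gives \cite[Th.~2.1]{T}, the stable
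rationality of the torus $U$ defined by $\lambda^2N_{L/k}(u)=1$. Let $T$ be the torus
defined by $N_{S/C}(y)=1$. The map $(u,\lambda)\mapsto(y,t)=(\lambda\sigma(u),\Tr_{L/k}u)$
is birational from $U$ to $T\times\Gm$: from $y_{\alpha\beta}=\lambda u_\alpha u_\beta$
one gets its inverse
\[
\lambda=t^{-2}\sum_{\alpha,\beta}y_{\alpha\beta},\qquad
u_\alpha=(\lambda t)^{-1}\sum_\beta y_{\alpha\beta}.
\]
Since $T$ is the Weil restriction of a smooth affine conic with a rational point, $U$ is
in fact rational.
\end{rem}

\section{Albert forms}

An \emph{Albert form} of a central simple algebra $A$ of degree $4$ is a nonsingular
quadratic form of dimension $6$ with trivial discriminant (Arf invariant in
characteristic $2$) and Clifford algebra isomorphic to $M_2(A)$; see \cite[(16.3)]{BoI}.

Suppose $\ell$ generates the $k$-algebra $L$; such an element exists when $k$ is infinite.
Put $a_{ij}=\ell_i-\ell_j$, and define $c\in C$ by
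$c_{ij}=(\ell_i+\ell_j)(\ell_p+\ell_q)$. As $c_{ij}-c_{ip}=a_{iq}a_{pj}\neq0$, the
element $c$ generates $C$. Let $s\colon C\to k$ be a nonzero linear form vanishing at $1$
and $c$.

\begin{thm}[{Tignol \cite[Th.~4.1]{T}}]\label{thm:Albert}
For $x\in C^\times$, the form $\varphi(y)=s(x\,N_{S/C}(y))$ on $S$ is an Albert form of
the algebra of degree $4$ in the class of $B=\cor_{C/k}(S/C,x)$.
\end{thm}

We write down an isomorphism $\Cl(\varphi)\simeq B$. It is modelled on the classical
description of the Clifford algebra of the Pfaffian of alternating $4\times4$ matrices;
see \cite{K}.

\begin{proof}
Define $r\in C^\times$ by
$r_{ij}=(c_{ij}-c_{ip})(c_{ij}-c_{iq})=a_{ip}a_{iq}a_{jp}a_{jq}$. By Lagrange
interpolation, $t\mapsto\Tr_{C/k}(t/r)$ vanishes at $1$ and $c$. Hence
$s(t)=\kappa\Tr_{C/k}(t/r)$ for some $\kappa\in k^\times$. With $y'=\kappa\gamma(y)/r$ we
get, for any fixed $i$,
\[
\varphi(y)=\sum_{j\neq i}x_{ij}y_{ij}y'_{ij}.
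\]
Over $k_s$ this is a sum of three hyperbolic planes, so $\varphi$ is nonsingular.

Keep the notation of Proposition~\ref{prop:cor}. For $y\in S$ define two alternating
matrices, with entries in the commutative subalgebra of $B_s$ generated by the $z_{ij}$, by
\[
M_{ij}=a_{ij}y_{ij}z_{ij},\qquad M'_{ij}=a_{ji}^{-1}y'_{ij}z_{ij}.
\]
The diagonal entries of $MM'$ equal $\varphi(y)$. The others vanish, because
\[
M_{ip}M'_{pj}=-\frac{\kappa\,y_{ip}y_{iq}}{a_{ji}a_{jp}a_{jq}a_{pq}}\,z_{ip}z_{iq}
=-M_{iq}M'_{qj}.
\]
Thus $MM'=\varphi(y)I$, and $M'M=\varphi(y)I$ by transposition. By \eqref{eq:ef}, the
$\Gamma$-fixed element
\[
\theta(y)=\sum_{i\neq j}(e_iM_{ij}+f_iM'_{ij})
\]
has square $\varphi(y)$ and lies in $eBf+fBe$, where $f=\sum f_i=1-e$. So the linear map
$\theta$ extends to a homomorphism $\Cl(\varphi)\to B$. It is bijective, as $\Cl(\varphi)$
is simple and both algebras have dimension $64$. It maps the even Clifford algebra into
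$eBe\times fBf$, hence onto it by dimension count. The centre of the even Clifford algebra
is therefore $k\times k$, which means that the discriminant is trivial. Finally,
$B\simeq M_2(eBe)$.
\end{proof}

\section{An example}

Let $L/k$ be a biquadratic field extension, with nontrivial automorphisms $g_1,g_2,g_3$
and corresponding fixed fields $L_1,L_2,L_3$. Then $S=L_1\times L_2\times L_3$ and
$C=k\times k\times k$. For $A\supset L$ of degree $4$ with $2[A]=0$, take $\rho$ and
$(w_{ij})$ as in the proof of Proposition~\ref{prop:exist}. The sums
$w_n=\sum_iw_{i,\,i\circ g_n}$ are $\rho$-symmetric units of $A$, and conjugation by $w_n$
induces $g_n$ on $L$. The scalars of the three quadrilaterals are the squares of the
pairwise products of the $w_n$. These squares therefore lie in $k^\times$, and the proof
yields the explicit decomposition
\[
[A]=\bigl(L_1/k,(w_2w_3)^2\bigr)+\bigl(L_2/k,(w_3w_1)^2\bigr)
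+\bigl(L_3/k,(w_1w_2)^2\bigr).
\]

\end{document}
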